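\documentclass[11pt,a4paper]{amsart}
\usepackage{a4,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Mean field games with density constraints]{Existence and uniqueness issues for mean field games with density constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove existence theorems, in every dimension, for the mean field game proposed by Santambrogio in 2012, in which the agents are pushed back by the pressure of a crowd with hard congestion. In the first order case, equilibria exist for every $C^1$ terminal cost and every admissible initial density that is continuous almost everywhere. They can be taken arbitrarily close to the solution of the variational model, where the pressure is a price. There are infinitely many of them as soon as an initially unsaturated crowd feels the constraint. In the diffusive case, equilibria exist for every admissible initial density.
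\end{abstract}
\maketitle

\section{Introduction and preliminaries}

Mean field games \cite{LL} describe the Nash equilibria of a continuum of agents. If the agents are pedestrians, their density $\rho$ cannot exceed a threshold, which we normalize to $1$. In the crowd model of Maury, Roudneff-Chupin and Santambrogio \cite{MRS} this is enforced by a pressure $p\ge0$ that vanishes outside the saturated zone: an agent who tries to move with velocity $\alpha$ actually moves with velocity $\alpha-\nabla p$. Santambrogio \cite{San} proposed to let the agents choose $\alpha$ strategically. Each of them takes $p$ as given and minimizes
\[
\mathbb E\Big[\int_0^T\tfrac12|\alpha_t|^2\,dt+\Phi(X_T)\Big],\qquad dX_t=(\alpha_t-\nabla p(t,X_t))\,dt+\sqrt{2\nu}\,dB_t .
\]
The original model has $\nu=0$, and $\nu=1$ is its diffusive version. If $\phi$ is the value function, an equilibrium solves
\begin{equation}\label{mfg}
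\begin{cases}
-\partial_t\phi-\nu\Delta\phi+\frac12|\nabla\phi|^2+\nabla p\cdot\nabla\phi=0,&\phi|_{t=T}=\Phi,\\
\partial_t\rho-\nu\Delta\rho-\nabla\cdot(\rho\nabla(\phi+p))=0,&\rho|_{t=0}=\rho_0,\\
0\le\rho\le1,\qquad p\ge0,\qquad p(1-\rho)=0 .
\end{cases}
\end{equation}

The existence of equilibria was left open in \cite{San}, where an example is analyzed. For the forward equation with a given velocity field, M\'esz\'aros and Santambrogio \cite{MesSan} proved existence when $\nu=1$, and Di Marino and M\'esz\'aros \cite{DM} proved uniqueness results for both values of $\nu$ (see also \cite{Igb}). Coupled systems like \eqref{mfg} are a stated motivation of \cite{MesSan,DM}. The difficulty is that $\nabla p$ is only square integrable and multiplies $\nabla\phi$, and that \eqref{mfg} has no known variational or monotone structure. The theory has instead developed around a different model, in which one minimizes the total cost under the constraint $\rho\le1$ and the multiplier is a \emph{price} paid by the agents \cite{CMS,MesSil,LavSan}. To our knowledge, no general existence theorem was available for \eqref{mfg}, for either value of $\nu$.

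We prove one in each case, for every time horizon and without smallness assumptions.

\begin{itemize}
\item[(i)] For $\nu=0$ (Theorem \ref{thm1}), equilibria exist whenever $\rho_0\le1$ is continuous almost everywhere, and uniqueness fails in general. The idea is that pushing against a pressure costs effort, so a pressure can imitate a price. This works only inside a jam that occupies an open set of space-time, whereas the variational solution typically saturates only at time $T$. The main step is to create such a jam shortly before $T$. We do so by solving an optimal transport problem onto a fast space-time front, coupled with a harmonic flow behind it. We use the $\e$-regularity theorem of De Philippis and Figalli \cite{DPF}, McCann's displacement convexity \cite{McC}, and the classical construction of almost everywhere solutions of first order equations \cite{DaMa}.

\item[(ii)] For $\nu=1$ (Theorem \ref{thm2}), equilibria exist for every $\rho_0\le1$. The key point is that $e^{\phi/2}$ solves exactly the adjoint of the equation for $\rho$, pressure included. This gives an identity that excludes concentration of $|\nabla p|^2$. Exponential changes of variables are familiar for quadratic games \cite{Gue}, and the use of energy identities for compactness is in the spirit of \cite{Por15}. The uniqueness theorem of \cite{DM} enters in the fixed point argument.
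\end{itemize}

\subsection{The density constraint: pressures and equilibria}

Throughout, $\Om\subset\R^d$ is bounded, open and convex, $|\Om|>1$, $Q=(0,T)\times\Om$ and $\Phi\in C^1(\overline\Om)$. We write $\cK_1$ for the set of probability densities on $\Om$ bounded by $1$, and
\[
H^1_\rho=\{q\in H^1(\Om):q\ge0,\ q(1-\rho)=0\}.
\]
We abbreviate $L^2(0,T;H^1(\Om))$ to $L^2H^1$. Evolution equations are understood weakly, with test functions that need not vanish on $\partial\Om$. This encodes the no-flux and Neumann conditions.

\begin{definition}
Let $\rho_0\in\cK_1$. An \emph{equilibrium} is a weak solution $(\rho,p,\phi)$ of \eqref{mfg} such that
\begin{itemize}
\item $t\mapsto\rho_t\in\cK_1$ is weakly continuous and $\nu\rho\in L^2H^1$;
\item $p\in L^2H^1$ and $p_t\in H^1_{\rho_t}$ for a.e.\ $t$;
\item $\phi\in L^\infty(Q)\cap L^2H^1\cap C([0,T];L^1(\Om))$.
\end{itemize}
\end{definition}

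We shall use freely that bounded functions in $L^2H^1$ with time derivative in $L^2(0,T;(H^1)')+L^1(Q)$ belong to $C([0,T];L^1)$ and obey the usual chain and product rules. This follows by regularization in time, see \cite{Por99}.

\begin{lemma}\label{basic}
{\rm(a)} Let $0\le\rho\le1$ solve $\partial_t\rho-\nu\Delta\rho+\nabla\cdot(\rho v)=0$, with $v\in L^2(Q)$ and $\nu\rho\in L^2H^1$. Then $\iint v\cdot\nabla q=0$ for every $q\in L^2H^1$ with $q_t\in H^1_{\rho_t}$.

{\rm(b)} Let $(\rho,p,\phi)$ be an equilibrium. Let $\tilde\rho\ge0$ be a bounded solution of $\partial_t\tilde\rho-\nu\Delta\tilde\rho+\nabla\cdot(\tilde\rho(\alpha-\nabla p))=0$, with $\iint\tilde\rho|\alpha|^2<\infty$. Then
\[
\iint\tfrac12\tilde\rho|\alpha|^2+\int\Phi\tilde\rho_T=\int\phi_0\tilde\rho_0+\iint\tfrac12\tilde\rho|\alpha+\nabla\phi|^2 .
\]
\end{lemma}

\begin{proof}
(a) We may assume that $q$ vanishes for $t$ near $0$ and $T$. We have $\iint q_t(\rho_{t\pm s}-\rho_t)\le0$. Dividing by $s$ and letting $s\downarrow0$ with both signs gives $\iint(\rho v-\nu\nabla\rho)\cdot\nabla q=0$. Finally, a.e.\ where $\nabla q\ne0$ we have $\rho=1$ and $\nu\nabla\rho=0$.

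(b) Test the equation for $\tilde\rho$ with $\phi$. This is allowed because $\tilde\rho\in L^2H^1$ if $\nu=1$, and $\partial_t\phi\in L^1(Q)$ if $\nu=0$.
\end{proof}

Part (a), which goes back to \cite{MRS}, says that the actual velocity $-\nabla(\phi+p)$ is the projection of the desired velocity $-\nabla\phi$ onto the admissible cone of \cite{MRS,DM}. Part (b) is the Nash property: given $p$, no group of agents with bounded density can do better than by choosing $\alpha=-\nabla\phi$.

\subsection{The diffusive case}

For the forward equation we rely on the following result.

\begin{theorem}[{\cite[Theorem 3.1]{MesSan}, \cite[Theorem 3.1]{DM}}]\label{forward}
Let $\partial\Om$ be smooth, $\rho_0\in\cK_1$ and $u\in L^\infty(Q;\R^d)$. There is a unique pair $(\rho,p)$, with $\rho_t\in\cK_1$, $p\in L^2H^1$ and $p_t\in H^1_{\rho_t}$, which solves $\partial_t\rho-\Delta\rho+\nabla\cdot(\rho(u-\nabla p))=0$ and starts from $\rho_0$.
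\end{theorem}

The energy estimate for the heat equation gives $\rho\in L^2H^1$. By Lemma \ref{basic}(a),
\begin{equation}\label{pid}
\iint|\nabla p|^2=\iint\rho u\cdot\nabla p\le\iint\rho|u|^2 .
\end{equation}
Since $p_t$ vanishes on a set of measure at least $|\Om|-1$, this also bounds $p$ in $L^2H^1$.

\subsection{Optimal transport}

We use the change of variables formula of \cite[Lemma 5.5.3]{AGS}. If $X$ is essentially injective and approximately differentiable $\rho_0$-a.e., then $X_\sharp\rho_0$ is absolutely continuous exactly when $\det DX\neq0$ $\rho_0$-a.e., and its density at $X(a)$ is then $\rho_0(a)/|\det DX(a)|$. We also need the following theorem. The uniform bound in its conclusion is the one given by the iteration in its proof.

\begin{theorem}[{\cite[Theorem 4.3]{DPF}}]\label{dpf}
There are dimensional constants $\delta_0,C_0>0$ with the following property. Let $C_1,C_2$ be closed sets with $B_{1/3}\subset C_i\subset B_3$, and let $f_i$ be a density supported in $C_i$. Let $u$ be a $c$-convex function with $\partial_cu(C_1)\subset B_3$, whose associated map sends $f_1$ to $f_2$. If
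\[
\sum_{i=1,2}\|f_i-1_{C_i}\|_\infty+\|c+\xi\cdot\eta\|_{C^2(B_3\times B_3)}+\|u-\tfrac12|\xi|^2\|_{C^0(B_3)}\le\delta_0,
\]
then $\|u\|_{C^{1,1/2}(B_{1/7})}\le C_0$.
\end{theorem}

Section \ref{two} treats the first order game and Section \ref{three} the diffusive one. Section \ref{four} compares the first order game with the variational model and lists what remains open.

\section{Equilibria in the first order case}\label{two}

In this section $\nu=0$ and $\rho_0\in\cK_1$. We assume that
\begin{equation}\tag{H1}\label{H1}
\rho_0\text{ is continuous at almost every point of }\{\rho_0>0\}.
\end{equation}
This includes the indicator function of any open set of measure $1$. One conclusion becomes stronger under the additional assumption
\begin{equation}\tag{H2}\label{H2}
\begin{gathered}
d\le2,\text{ the set }\Om_0=\{\rho_0>0\}\text{ is open and convex,}\\
\text{and }\rho_0\text{ is H\"older continuous and bounded away from $0$ on }\Om_0.
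\end{gathered}
\end{equation}

Let $\bar\rho$ be the solution of the variational model, that is, the curve in $\cK_1$ starting from $\rho_0$ that minimizes $\iint\frac12\rho|v|^2+\int\Phi\rho_T$ subject to $\partial_t\rho+\nabla\cdot(\rho v)=0$. We say that the constraint is \emph{active} if the map sending $a$ to the minimizer of $|x-a|^2/2T+\Phi(x)$, which is unique for a.e.\ $a$, does not send $\rho_0$ into $\cK_1$.

A \emph{trajectory} is a curve $\gamma\in C([0,T];\overline\Om)$, locally absolutely continuous on $[0,T)$, such that $\dot\gamma=\alpha-\nabla p(t,\gamma)$ a.e.\ for some $\alpha\in L^2(0,T)$. Its cost is $\int_0^T\frac12|\alpha|^2+\Phi(\gamma(T))$.

\begin{theorem}\label{thm1}
Assume \eqref{H1}. For every $\e>0$ there is an equilibrium with the following properties.
\begin{itemize}
\item[(i)] $p$ is bounded and vanishes for $t<T-\e$. For every $T'<T$, $\phi$ is Lipschitz and $\nabla p$ is bounded on $[0,T']\times\Om$.
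\item[(ii)] There are Lebesgue null sets $\mathcal N\subset\overline Q$ and $N\subset\Om$ such that every trajectory that avoids $\mathcal N$ for a.e.\ $t$ and ends in $\Om\setminus N$ costs at least $\phi(0,\gamma(0))$. The densities $\rho_t$ are the time marginals of a measure concentrated on such trajectories of cost exactly $\phi(0,\gamma(0))$. Under \eqref{H2}, $N$ is empty.
\item[(iii)] As $\e\to0$, $\rho_t\rightharpoonup\bar\rho_t$ for every $t<T$.
\end{itemize}
If $\rho_0<1$ a.e.\ and the constraint is active, there are infinitely many equilibria with distinct densities.
\end{theorem}

It is convenient to use $y=\phi+p$ as an unknown. The first two equations of \eqref{mfg} become
\begin{equation}\label{yform}
\partial_t\phi=\tfrac12|\nabla y|^2-\tfrac12|\nabla(y-\phi)|^2,\qquad\partial_t\rho=\nabla\cdot(\rho\nabla y).
\end{equation}
We first build $(\rho,y)$. The agents will move along straight lines until they meet a front $t=T-h(x)$, and behind the front we will have $\rho=1$ and $\Delta y=0$. We then build $\phi$.

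\medskip

Set $L=\max\{4\diam\Om/T,\|\nabla\Phi\|_\infty\}$. By \emph{data} we mean a pair $(h,\kappa)\in C^2(\R^d)\times L^\infty(\Om)$ with
\begin{equation}\label{adm}
0\le h\le\frac T2,\qquad|\nabla h|\le\frac1{8L},\qquad|D^2h|\le\frac1{16L\diam\Om},
\end{equation}
and with $\frac12\le\kappa\le\frac32$ and $\int\kappa=|\Om|$. Distances between data are measured in $C^2\times L^\infty$. The function $\kappa$ will bound the mass arriving on the front. For $a,x\in\overline\Om$ and $Y\in C(\overline\Om)$ put
\[
\tau=T-h,\qquad c(a,x)=\frac{|x-a|^2}{2\tau(x)},\qquad Y^c(a)=\min_x\,[c(a,x)+Y(x)].
\]
We say that $a$ and $x$ are \emph{in contact} if the minimum is attained at $x$. The velocity $v=(x-a)/\tau(x)$ satisfies $|v|\le L/2$. At an interior contact,
\begin{equation}\label{foc}
\nabla Y^c(a)=-v,\qquad\nabla Y(x)=-v-\tfrac12|v|^2\nabla h(x),
\end{equation}
whenever these gradients exist. By \eqref{adm}, the first relation determines $x$ from $a$, and the second determines $a$ from $x$. The function $Y^c$ is semiconcave. Hence a.e.\ $a$ is in contact with a single point $S(a)$, and $S$ is approximately differentiable a.e.

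\begin{lemma}\label{cap}
For all data there is a unique $L$-Lipschitz function $Y=Y[h,\kappa]\ge\Phi$ such that $\sigma:=S_\sharp\rho_0$ satisfies $\sigma\le\kappa$, with equality a.e.\ on $\{Y>\Phi\}$. It depends continuously on the data in the uniform norm. If $Y_i=Y[h,\kappa_i]$, then
\begin{equation}\label{mono}
\int(Y_1-Y_2)(\kappa_1-\kappa_2)\le0,\quad\text{with equality only if }Y_1=Y_2 .
\end{equation}
\end{lemma}

\begin{proof}
Maximize $\int Y^c\rho_0-\int Y\kappa$ over continuous $Y\ge\Phi$. Replacing $Y$ by $\max\{\Phi,\max_a[Y^c(a)-c(a,\cdot)]\}$ lowers $Y$ and leaves $Y^c$ unchanged. So we may restrict to $L$-Lipschitz functions, and a maximizer exists because $\int\kappa>1$. The derivative of the functional in a continuous direction $Z$ is $\int Z\,d\sigma-\int Z\kappa$. Taking first $Z\ge0$, and then $Z$ supported in $\{Y>\Phi\}$, gives the stated conditions.

Conversely, let $Y_1$ satisfy these conditions for $\kappa_1$, and let $Y_2\ge\Phi$. Using $S_1(a)$ as a competitor in $Y_2^c(a)$, and the fact that $Y_1=\Phi$ where $\sigma_1<\kappa_1$, we get
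\[
\int(Y_2^c-Y_1^c)\rho_0\le\int(Y_2-Y_1)\sigma_1\le\int(Y_2-Y_1)\kappa_1 .
\]
So $Y_1$ is a maximizer, and adding the symmetric inequality gives the inequality in \eqref{mono}. Suppose that equality holds. The first step above is then an equality, so $S_1=S_2$ $\rho_0$-a.e., and \eqref{foc} gives $\nabla Y_1=\nabla Y_2$ a.e.\ on $\{\sigma_1>0\}$. So is the second step, which gives $Y_1=Y_2$ a.e.\ on $\{\sigma_1<\kappa_1\}$. This set has positive measure and contains $\{\sigma_1=0\}$. Hence $Y_1=Y_2$, which also proves uniqueness. Continuity follows from uniqueness, since the functions $Y[h,\kappa]$ form a relatively compact family and limits of maximizers are maximizers.
\end{proof}

The function $Y-\Phi$ vanishes somewhere, so $0\le Y-\Phi\le2L\diam\Om$. The map $S$ is essentially injective by \eqref{foc}. Contact is a closed relation, even when the data vary, so every point of $\{Y>\Phi\}$ is in contact with some $a$.

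For the data $(0,1)$, the density $\sigma$ minimizes $W_2^2(\rho_0,\cdot)/2T+\int\Phi\sigma$ on $\cK_1$. The curve $\bar\rho$ is the geodesic from $\rho_0$ to $\sigma$, and $Y-\Phi$ is the price paid at time $T$.

\begin{lemma}\label{sub}
Let $U\subset\Om$ be a connected open set on which $h=0$, $\kappa=1$ and $Y>\Phi$. Then $w=TY+\frac12|x|^2$ is locally convex in $U$, and $\det D^2w=1/\rho_0(\nabla w)\ge1$ a.e. The function $Y$ is subharmonic in $U$, and it is harmonic only if it is affine.
\end{lemma}

\begin{proof}
If $x\in U$ is in contact with $a$, then $a$ is a subgradient of $w$ at $x$. This gives convexity and shows that $\nabla w=S^{-1}$ a.e. The change of variables formula gives the determinant. By the arithmetic-geometric mean inequality, $\Delta w\ge d$ a.e., with equality only where $D^2w=I$. The singular part of $\Delta w$ is nonnegative. Since $T\Delta Y=\Delta w-d$, the claim follows.
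\end{proof}

We call $\bar x\in\Om$ \emph{regular} for the data $(h^*,\kappa^*)$ if there are a ball $B$ centered at $\bar x$ and a constant $M$ such that
\[
\|Y[h,\kappa]\|_{C^{1,1/2}(B)}\le M\qquad\text{and}\qquad Y[h,\kappa]\ge\Phi+1/M\ \text{ on }B
\]
for all data $(h,\kappa)$ sufficiently close to $(h^*,\kappa^*)$. The regular points form an open set.

\begin{lemma}\label{reg}
Let $U$ and $w^*$ be as in Lemma \ref{sub}, for the data $(h^*,\kappa^*)$. A point $\bar x\in U$ is regular if the following conditions hold, with $\bar a=\nabla w^*(\bar x)$:
\begin{itemize}
\item $w^*$ is twice differentiable at $\bar x$ and $\rho_0(\bar a)\det D^2w^*(\bar x)=1$;
\item $\bar a\in\Om$ and $\rho_0$ is continuous at $\bar a$;
\item $\bar x$ is the only point in contact with $\bar a$.
\end{itemize}
Under \eqref{H1}, almost every point of $U$ is therefore regular.
\end{lemma}

\begin{proof}
We follow the localization in \cite{DPF}, keeping track of its stability. Let $P=D^2w^*(\bar x)$ and, for small $r>0$, write $x=\bar x+rP^{-1/2}\xi$ and $a=\bar a+rP^{1/2}\eta$. For data $(h,\kappa)$ set
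\[
u(\xi)=\frac{TY(x)+\frac12|x-\bar a|^2-m}{r^2},\qquad\hat c(\xi,\eta)=-\xi\cdot\eta+\frac{|x-a|^2h(x)}{2r^2\tau(x)},
\]
where $m=TY^*(\bar x)+\frac12|\bar x-\bar a|^2$. The sum $u+\hat c$ differs from $T(Y+c)/r^2$ by a function of $\eta$, so the contact relation is unchanged. Up to a common factor, the two densities become $\sigma(x)$ and $\rho_0(a)/\rho_0(\bar a)$.

Consider first the starred data. As $r\to0$, $u^*\to\frac12|\xi|^2$ locally uniformly, and the second density tends to $1$ uniformly on $B_3$. Points in contact with $a$ close to $\bar a$ lie close to $\bar x$, where $w^*$ is convex. Hence, for small $r$, every contact pair with $|\xi|\le2$ or $|\eta|\le2$ satisfies $|\xi-\eta|\le1/10$. Fix $r$ so that this holds and the sum in Theorem \ref{dpf} will be at most $\delta_0/2$ for the starred data.

Now let $(h,\kappa)$ be close to $(h^*,\kappa^*)$. Then $Y$ is uniformly close to $Y^*$, so near $\bar x$ the difference $Y-\Phi$ is bounded below and $\sigma=\kappa$ is close to $1$. The cost $\hat c$ is $C^2$-close to $-\xi\cdot\eta$ on $B_3\times B_3$. By closedness of contact, the previous bound holds with $1/5$ in place of $1/10$. Let $C_1=\overline B_1$ and let $C_2$ be the set of points in contact with $C_1$. Then $B_{1/3}\subset C_2\subset B_3$. Since a.e.\ $a$ has only one contact point, the transport sends the first density restricted to $C_1$ onto the second restricted to $C_2$. Theorem \ref{dpf} gives the required bound.

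For the last assertion, the three conditions hold $\sigma^*$-a.e.\ in $U$, and $\sigma^*=1$ there.
\end{proof}

The next proposition constructs the jam. The formula for $\kappa$ in (c) is the conservation of mass across the front.

\begin{proposition}\label{front}
Assume \eqref{H1} and let $\e>0$. There are data $(h,\kappa)$ within distance $\e$ of $(0,1)$ such that, with $Y=Y[h,\kappa]$, the following holds.
\begin{itemize}
\item[(a)] The set $\Om\cap\{Y>\Phi\}$ is the disjoint union of $A=\{h>0\}$, of an open set $A'$, and of a null set $N$. The function $Y$ is $C^1$ on $A$ and locally affine on $A'$. Under \eqref{H2}, $N=\emptyset$.
\item[(b)] For $t<T$ outside a sequence of times tending to $T$, the set $J_t=\{h>T-t\}$ is smooth or empty. The harmonic function $H_t$ in $J_t$ with boundary values $Y$ belongs to $C^1(\overline{J_t})$, and
\[
H_t\ge Y,\qquad h\,(68L^2+|\nabla H_t|^2)<Y-\Phi\qquad\text{in }J_t .
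\]
Away from the exceptional times, $H$ and $\nabla H$ are continuous in $(t,x)$. For every $T'<T$, $\nabla H$ is bounded on $\{t\le T'\}$.
\item[(c)] $\kappa=1$ where $\nabla h=0$. At every other point $x$, with $t=\tau(x)$,
\[
\kappa=1-\nabla h\cdot\nabla H_t,\qquad\nabla h\cdot\nabla(H_t-Y)\ge L^2|\nabla h|^2 .
\]
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: layers.} For a set $D$ write $D^s=\{\dist(\cdot,D)<s\}$ and $D^0=D$. Fix a smooth function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, with $\chi'<0$ on $(0,1)$.

The $j$-th layer will consist of a smooth open set $D_j\Subset\Om$, a union $A_j$ of components of $D_j$, and numbers $\ell_j,\epsilon_j>0$. We take $\ell_j$ so small that the distance to $D_j$ is smooth on $K_j\setminus \overline{D_j}$, where $K_j=\overline{D_j^{2\ell_j}}$ is a smooth domain with as many components as $D_j$. Put
\[
h_j=\epsilon_j\,\chi(\dist(\cdot,A_j)/\ell_j),\qquad h^n=\sum_{j\le n}h_j,
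\]
with $h_j=0$ if $A_j$ is empty. For $Z\in C^{1,1/4}(K_j)$ and $0\le s\le\ell_j$, let $H_j^sZ$ be the harmonic function in $A_j^s$ with boundary values $Z$. By \cite[Theorems 8.33 and 8.34]{GT}, its $C^{1,1/4}$ norm is at most $C_j\|Z\|_{C^{1,1/4}}$, uniformly in $s$. Define
\[
\cL_jZ=-\nabla h_j\cdot\nabla H_j^sZ\quad\text{on }\partial A_j^s,\quad0<s<\ell_j,
\]
and $\cL_jZ=0$ elsewhere. On $\partial A_j^s$ this is $|\nabla h_j|$ times the outer normal derivative of $H_j^sZ$. The coarea formula and Green's identity give
\begin{equation}\label{dtn}
\int\cL_jZ=0,\qquad\int Z\,\cL_jZ\ge0 .
\end{equation}
Given a constant $M_j$, let $\cZ_j$ be the closed ball of radius $M_j$ in $C^{1,1/2}(K_j)$. It is convex and compact in $C^{1,1/4}(K_j)$. The $L^2(K_j)$ projection $\Pi_j$ onto $\cZ_j$ is therefore continuous with values in $C^{1,1/4}(K_j)$.

\smallskip
\emph{Step 2: induction.} We construct layers with $K_j\subset D_{j+1}$ and $A_j^{2\ell_j}\subset A_{j+1}$, together with constants $M_j,c_j>0$ and data $(h^n,\kappa^n)$. We also construct open balls $\cB_n$ in the set of data, centered at $(h^n,\kappa^n)$, of radius at most $2^{-n}\e$, with $\overline{\cB_n}\subset\cB_{n-1}$. The radius of $\cB_0$ is so small that the upper bounds in \eqref{adm} are strict on its closure. We require two properties.
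\begin{itemize}
\item[$({\rm I}_j)$] For all data in $\overline{\cB_{j-1}}$, we have $\|Y\|_{C^{1,1/2}}\le M_j$ and $Y\ge\Phi+c_j$ on a fixed neighborhood of $K_j$, and
\begin{equation}\label{hopf}
H_j^sY-Y\ge c_j\dist(\cdot,\partial A_j^s)\quad\text{in }A_j^s,\qquad0\le s\le\ell_j .
\end{equation}
\item[$({\rm II}_n)$] $\kappa^n$ is the only solution of $\kappa=1+\sum_{j\le n}\cL_j\Pi_jY[h^n,\kappa]$, and $(h^n,\kappa^n)\in\cB_{n-1}$ if $n\ge1$.
\end{itemize}
Start from $(h^0,\kappa^0)=(0,1)$ and $K_0=A_0=\emptyset$. Suppose that $n$ layers have been built, and write $Y^n=Y[h^n,\kappa^n]$. Let $G^n$ be the set of regular points for $(h^n,\kappa^n)$. It contains $K_n$ by $({\rm I}_n)$, and it has full measure in $\Om\cap\{Y^n>\Phi\}$ by Lemma \ref{reg}. Choose $D_{n+1}\supset K_n$ and $\ell_{n+1}$ so that
\begin{equation}\label{exh}
K_{n+1}\subset G^n,\quad|G^n\setminus D_{n+1}|\le2^{-n},\quad\{\dist(\cdot,\R^d\setminus G^n)\ge2^{-n}\}\subset D_{n+1}.
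\end{equation}
Let $A_{n+1}$ be the union of the components of $D_{n+1}$ which meet $A_n$ or on which $Y^n$ is not affine.

We check \eqref{hopf} for $Y^n$ and $j=n+1$. Let $\tilde Y$ equal $H_n^{\ell_n}Y^n$ in $A_n^{\ell_n}$ and $Y^n$ elsewhere. By $({\rm I}_n)$, $\tilde Y\ge Y^n$, and $\Delta\tilde Y$ has a strictly positive surface density on $\partial A_n^{\ell_n}$. Together with Lemma \ref{sub}, this shows that $\Delta\tilde Y$ is a nonnegative measure in $G^n$ that charges every component of $A_{n+1}$. Now $H_{n+1}^sY^n-\tilde Y$ is the Green potential of this measure in $A_{n+1}^s$. By Hopf's lemma it is at least a positive multiple of the distance to the boundary, uniformly in $s$.

Since $K_{n+1}$ consists of regular points, nearby data give functions $Y$ that are bounded in $C^{1,1/2}$ near $K_{n+1}$, and hence close to $Y^n$ in $C^{1,1/4}(K_{n+1})$. Inequality \eqref{hopf} survives such perturbations, with a smaller constant. We can thus choose $M_{n+1}$, $c_{n+1}$ and $\cB_n$ so that $({\rm I}_{n+1})$ holds.

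It remains to choose $\epsilon_j$ for $j=n+1$. Let $m_j\ge dL\diam\Om/\ell_j$ be a bound for $|\nabla H_j^sZ|$ over all $Z\in\cZ_j$ and all $s$. Take $\epsilon_j$ so small that $h^j$ satisfies \eqref{adm} and, with $\epsilon_0=1$,
\begin{equation}\label{small}
\epsilon_j\le\tfrac12\epsilon_{j-1},\quad m_j|\nabla h_j|\le\tfrac12,\quad L^2|\nabla h_j|\le c_j,\quad2\epsilon_j(68L^2+m_j^2)<c_j .
\end{equation}
The functions $\cL_iZ_i$ with $Z_i\in\cZ_i$ live on disjoint sets, so by \eqref{dtn} the pair $(h^{n+1},1+\sum_i\cL_iZ_i)$ is a pair of data. Schauder's theorem on $\prod_{i\le n+1}\cZ_i$ gives a solution of the equation in $({\rm II}_{n+1})$.

As $\epsilon_{n+1}\to0$, any sequence of such solutions has a subsequence converging uniformly to a solution of the equation in $({\rm II}_n)$, that is, to $\kappa^n$. So for small $\epsilon_{n+1}$, \emph{all} solutions give data in $\cB_n$. For these data the projections $\Pi_i$ act as the identity, by $({\rm I}_i)$. Two solutions then satisfy
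\[
\int(Y_1-Y_2)(\kappa_1-\kappa_2)=\sum_i\int(Y_1-Y_2)\,\cL_i(Y_1-Y_2)\ge0,
\]
so they coincide by \eqref{mono}. This proves $({\rm II}_{n+1})$.

\smallskip
\emph{Step 3: the limit.} The data converge to a pair $(h,\kappa)$ lying in every $\overline{\cB_n}$. Thus $h=\sum h_j$, $Y^n\to Y$, all the properties $({\rm I}_j)$ hold for $Y$, and $\kappa=1+\sum\cL_jY$. We have $A=\bigcup A_j$.

Let $A'=\bigcup D_j\setminus A$. If $x\in A'\cap D_j$, then for every $i\ge j$ the component of $D_j$ containing $x$ is disjoint from $A_i$, and $Y^{i-1}$ is affine on it. So $A'$ is open and $Y$ is locally affine there. Every point of $N=\Om\cap\{Y>\Phi\}\setminus\bigcup D_j$ belongs to $\{Y^n>\Phi\}\setminus D_{n+1}$ for all large $n$. Hence $|N|=0$ by \eqref{exh}.

The exceptional times are $T-\sum_{i\ge j}\epsilon_i$. At the other times, $J_t$ is empty or is one of the sets $A_i^s$. For $x\in A$, let $j$ be the first index with $h_j(x)>0$. Then $h(x)\le2\epsilon_j$ and $Y(x)-\Phi(x)\ge c_j$. If $x\in J_t=A_i^s$, then $i\ge j$ and $|\nabla H_t(x)|\le m_j$. For $i>j$ this is the interior gradient estimate, because $\dist(x,\partial J_t)\ge\ell_j$. Now (b) and (c) follow from \eqref{hopf} and \eqref{small}, since $\nabla h$ points into $J_t$ along $\partial J_t$.

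\smallskip
\emph{Step 4: the case \eqref{H2}.} We show that one can arrange $G^n=\Om\cap\{Y^n>\Phi\}$ for all $n$. The last condition in \eqref{exh} then gives $N=\emptyset$. Let $E(a,x)=c(a,x)+Y(x)-Y^c(a)\ge0$. We add to $({\rm I}_j)$ the requirement
\begin{equation}\label{sep}
E(a,x)\ge c_j\quad\text{if $a$ is in contact with a point of }\overline{D_j^{\ell_j}}\text{ and }x\notin D_j^{2\ell_j},
\end{equation}
and we add to \eqref{small} the requirement $2\epsilon_j(\diam\Om/T)^2<c_j$.

Consider the data $(h^n,\kappa^n)$ and the convex function
\[
w(x)=\max_{a\in\overline\Om}\,[a\cdot x+TY^c(a)-\tfrac12|a|^2].
\]
It equals $TY+\frac12|x|^2$ on $U=\Om\cap\{Y>\Phi\}\setminus\supp h^n$. If $a$ is in contact with $x$ and $h^n(x)=0$, then $a\in\partial w(x)$. Since $\det D^2w\ge1$ in $U$ and $d\le2$, Alexandrov's theorem \cite{Fig} shows that $w$ is strictly convex in $U$. Therefore
\begin{equation}\label{one}
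\text{a point in contact with $x\in U$ has no other contact point in }\{h^n=0\}.
\end{equation}

Let $x\in U\setminus K_n$ and $a\in\partial w(x)$. Then $a$ is a convex combination of points $a_i\in\overline{\Om_0}$ in contact with $x$. Let $x'$ be in contact with $a$. The function $E(\cdot,x')-E(\cdot,x)$ is a quadratic polynomial whose Hessian lies between $0$ and $2T^{-2}h^n(x')I$, and it is nonnegative at each $a_i$. Hence
\[
E(a,x)\le(\diam\Om/T)^2\,h^n(x').
\]
If $h^n(x')>0$, this contradicts \eqref{sep} for the first $j$ with $h_j(x')>0$. So $h^n(x')=0$ and $E(a,x)=0$. By \eqref{one}, $x$ is the only contact point of $a$.

It follows that $\partial w(F)\subset\overline{\Om_0}$ and $\int_{\partial w(F)}\rho_0=|F|$ for every compact $F\subset U\setminus K_n$. So $w$ is a strictly convex Alexandrov solution of a Monge--Amp\`ere equation whose right-hand side is bounded above and below. By Caffarelli's interior theory \cite{Fig}, $w$ is locally $C^{1,\beta}$ for some $\beta>0$. Its gradient is injective, hence open, so it takes values in $\Om_0$. The right-hand side $1/\rho_0(\nabla w)$ is then H\"older continuous, and $w\in C^2$. By Lemma \ref{reg}, every point of $U\setminus K_n$ is regular, as claimed.

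Finally, \eqref{sep} for $j=n$ and \eqref{one} show that no $a$ is in contact both with $\overline{D_{n+1}^{\ell_{n+1}}}$ and with the complement of $D_{n+1}^{2\ell_{n+1}}$. By compactness, \eqref{sep} holds for $j=n+1$ once $c_{n+1}$ and $\cB_n$ are small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $(h,\kappa)$ from Proposition \ref{front}, and let $J=\{(t,x)\in Q:t>\tau(x)\}$ and $g=Y-\Phi$.

\smallskip
\emph{Step 1: the potential $y$.} For $t<\tau(x)$ let
\[
\hat y(t,x)=\inf\Big\{\frac{|x'-x|^2}{2(\tau(x')-t)}+Y(x'):\ x'\in\overline\Om,\ \tau(x')>t\Big\},
\]
and let $\hat y(t,x)=Y(x)$ for $t\ge\tau(x)$. Comparison with $x'=x$ shows that only points with $|x'-x|\le2L(\tau(x')-t)$ matter. For these, $\tau(x')-t$ lies between $\frac45$ and $\frac43$ times $\tau(x)-t$, by \eqref{adm}. So $\hat y$ is continuous across the front, and before the front it is locally a minimum of smooth solutions of $\partial_ty=\frac12|\nabla y|^2$. Hence $\hat y$ is Lipschitz, with $|\nabla\hat y|\le2L$ and $|\partial_t\hat y|\le2L^2$, and it solves this equation a.e.\ outside $J$.

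Set $y=H$ in $J$ and $y=\hat y$ elsewhere. Then $y$ is bounded and $y\ge\hat y$. By Dirichlet's principle, $y_t$ is bounded in $H^1(\Om)$.

\smallskip
\emph{Step 2: the density.} Let $v(a)=-\nabla Y^c(a)$, $X_t(a)=a+tv(a)$, and
\[
\rho_t=(X_t)_\sharp\big(\rho_01_{\{\tau\circ S>t\}}\big)+1_{J_t}.
\]
Since $|v||\nabla h|<1$, the path $X_t(a)$ stays strictly before the front until it reaches $S(a)$. Until then, $S(a)$ is a minimizer in the definition of $\hat y(t,X_t(a))$. So $v(a)=-\nabla\hat y(t,X_t(a))$ wherever this gradient exists. Two such paths cannot meet before the front: exchanging their remaining parts and straightening them would lower the sum of their costs. Thus $X_t$ is injective on $\{\tau\circ S>t\}$.

Differentiating $S=a+\tau(S)v$ and using the change of variables formula, we find
\[
\det(I+\tau Dv)=(1+v\cdot\nabla h)\det DS=(1+v\cdot\nabla h)\,\frac{\rho_0(a)}{\sigma},
\]
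where $\tau$, $\nabla h$ and $\sigma$ are evaluated at $S(a)$. The matrix $I+\tau Dv$ is symmetric and nonnegative, because $c(\cdot,S(a))+Y(S(a))$ touches $Y^c$ from above at $a$. We claim that $\sigma\le1+v\cdot\nabla h$. This is clear where $\nabla h=0$. Elsewhere, \eqref{foc} and Proposition \ref{front}(c) give
\[
1+v\cdot\nabla h-\sigma=\nabla h\cdot\nabla(H-Y)-\tfrac12|v|^2|\nabla h|^2\ge0 .
\]
The concavity of $\det^{1/d}$ now yields
\begin{equation}\label{conc}
\det(I+tDv)^{1/d}\ge\Big(1-\frac t\tau\Big)+\frac t\tau\,\rho_0^{1/d}\ge\rho_0^{1/d},\qquad0\le t<\tau .
\end{equation}
Hence $\rho\le1$ everywhere.

Let $\varphi\in C^\infty(\overline Q)$. The contribution of the free paths to $\iint\rho(\partial_t\varphi-\nabla y\cdot\nabla\varphi)$ is
\[
\int\varphi(\tau(x),x)\,\sigma\,dx-\int\varphi(0,\cdot)\rho_0 .
\]
By Green's identity in $J_t$, the coarea formula and Proposition \ref{front}(c), the contribution of $J$ is
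\[
\int_A\varphi(T,x)\,dx-\int_A\varphi(\tau(x),x)\,\kappa\,dx .
\]
Since $\sigma=\kappa$ on $A$, the terms on the front cancel. So $\rho$ solves the second equation in \eqref{yform}, with no flux through $\partial\Om$ and with initial value $\rho_0$.

We next observe that the crowd is also saturated shortly before it reaches $A'$. Choose a function $h'\in C^2(\R^d)$ that satisfies \eqref{adm}, is positive exactly on $A'$, and obeys
\[
h'\le\e,\qquad Lh'<\dist(\cdot,\partial A'),\qquad69L^2h'<g\qquad\text{on }A'.
\]
Let $J'=\{(t,x)\in Q:t>T-h'(x)\}$. Given $(t,x)\in J'$, let $B$ be the largest ball centered at $x$ inside $A'$. On $B$ we have $\sigma=1$ and $\nabla Y=-q$, for a constant vector $q$ with $|q|\le L$. So $\rho_0=1$ a.e.\ on $B-Tq$, and this block translates rigidly with velocity $q$. At time $t$ it covers a neighborhood of $x$. Therefore $\rho=1$ a.e.\ in $J'$, and there $y=\hat y$ is locally affine with $|\nabla y|\le L$.

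\smallskip
\emph{Step 3: a strict subsolution.} Put $k=h+h'$ and
\[
\bar\phi=\hat y-g\,\Big(1-\frac{T-t}k\Big)\quad\text{in }J\cup J',\qquad\bar\phi=\hat y\quad\text{elsewhere}.
\]
This function is Lipschitz for $t\le T'<T$. It tends to $\Phi(x)$ at every point $(T,x)$ with $x\in\Om\setminus N$, because $|\bar\phi-\hat y|\le g$ and $g(x)=0$ if $x\notin A\cup A'$.

Let $O$ be the open set obtained from $J\cup J'$ by removing the exceptional times. In $O$, the functions $y$ and $\nabla y$ are continuous, $\bar\phi$ is $C^1$, and $\bar\phi<y$. Define
\[
\mathcal H[\phi]=\partial_t\phi+\tfrac12|\nabla(y-\phi)|^2-\tfrac12|\nabla y|^2 .
\]
We have $|\nabla\bar\phi|\le4L+g|\nabla k|/k$ in $O$. The inequality $|\nabla h|^2\le2\|D^2h\|_\infty h$, valid for nonnegative functions, and its analogue for $h'$ give $2g^2|\nabla k|^2/k^2\le g/2k$, by \eqref{adm}. Hence
\[
\mathcal H[\bar\phi]\le\partial_t\bar\phi+|\nabla\bar\phi|^2+\tfrac12|\nabla y|^2\le34L^2+\tfrac12|\nabla y|^2-\frac g{2k}<0\qquad\text{in }O,
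\]
by Proposition \ref{front}(b) and the choice of $h'$. Note also that $\partial_t\bar\phi\in L^1(Q)$, since $\iint_O g/k\le\int g$.

\smallskip
\emph{Step 4: the value function.} Let $\Lambda=(|\nabla y|^2+2|\partial_t\bar\phi|+2)^{1/2}$. This function is continuous in $O$, square integrable, and bounded for $t\le T'<T$. If $\mathcal H[\phi]\le0$ and $|\partial_t(\phi-\bar\phi)|\le1$, then $|\nabla(y-\phi)|\le\Lambda$.

Start from $\phi^0=\bar\phi$, and exhaust $O$ by compact sets $O_n$. Given $\phi^n$ with $\mathcal H[\phi^n]<0$ in $O$, set $b_n=\min\{1,-\mathcal H[\phi^n]\}/4\Lambda$. Choose $a_n\in C_c^\infty(O)$ with $0\le a_n\le b_n$, and with $a_n\ge b_n/2$ on $O_n$. Let
\[
\phi^{n+1}=\phi^n+\psi_n,\qquad\psi_n=\lambda_n^{-1}a_n\sin(\lambda_nx_1).
\]
The change in $\mathcal H$ is at most $\Lambda a_n+\frac12a_n^2+O(1/\lambda_n)$, and it vanishes off $\supp a_n$. For large $\lambda_n$ we therefore have $\mathcal H[\phi^{n+1}]<0$ in $O$, and also
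\begin{gather*}
|\psi_n|\le2^{-n-1}\min\{y-\bar\phi,T-t\},\qquad|\partial_t\psi_n|\le2^{-n-1},\\
\iint|\nabla\psi_n|^2\ge\tfrac14\iint a_n^2,\qquad\Big|\iint\nabla\psi_n\cdot\nabla\phi^m\Big|\le2^{-n}\quad\text{for all }m\le n .
\end{gather*}
The gradients $\nabla\phi^n$ are bounded in $L^2(Q)$ and their increments are almost orthogonal. So they converge in $L^2(Q)$, and $\sum\iint a_n^2<\infty$. The latter forces $\mathcal H[\phi^n]\to0$ in measure on $O$. The functions $\phi^n$ and the differences $\partial_t(\phi^n-\bar\phi)$ converge uniformly. The limit $\phi$ is Lipschitz for $t\le T'<T$, and it satisfies
\[
\mathcal H[\phi]=0\text{ a.e.\ in }O,\qquad\phi\le y,\qquad|\phi-\bar\phi|\le T-t,\qquad\phi=\bar\phi\text{ outside }O .
\]
Outside $J\cup J'$ we have $\phi=y=\hat y$, so $\mathcal H[\phi]=0$ a.e.\ there too, by Step 1. Set $p=y-\phi$. Then $p\ge0$, $p\in L^2H^1$, and $p$ vanishes outside $J\cup J'$, a set on which $\rho=1$. So $(\rho,p,\phi)$ is an equilibrium, and (i) holds.

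\smallskip
\emph{Step 5: conclusion.} Let $\mathcal N$ consist of $\partial Q$ and of the points where $\phi$ is not differentiable, $\nabla p$ does not exist, or the first equation in \eqref{mfg} fails. Along a trajectory that avoids $\mathcal N$ for a.e.\ $t$, the chain rule gives, for $t<T$,
\[
\int_0^t\tfrac12|\alpha|^2+\phi(t,\gamma(t))=\phi(0,\gamma(0))+\int_0^t\tfrac12|\alpha+\nabla\phi|^2 .
\]
If $\gamma(T)\in\Om\setminus N$ we may let $t\to T$, which gives the lower bound in (ii). By the superposition principle \cite[Theorem 8.2.1]{AGS}, $\rho$ is represented by a measure on solutions of $\dot\gamma=-\nabla\phi-\nabla p$. Since $\rho\le1$, almost all of them avoid $\mathcal N$ for a.e.\ $t$ and end in $\Om\setminus N$. They have $\alpha=-\nabla\phi$, so equality holds for them.

As $\e\to0$, $Y$ converges to $Y[0,1]$. The maps $S$ then converge a.e., by closedness of contact, and (iii) follows. Finally, suppose that $\rho_0<1$ a.e.\ and that the constraint is active. Then \eqref{conc} for the data $(0,1)$ shows that $\bar\rho<1$ a.e.\ in $Q$. Also $Y[0,1]\not\equiv\Phi$, so for small $\e$ our equilibria have $\rho=1$ on the nonempty open set $J\cup J'$. Their densities converge to $\bar\rho$ and differ from it, so there are infinitely many.
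\end{proof}

\section{Equilibria in the diffusive case}\label{three}

In this section $\nu=1$, and no regularity of $\rho_0$ is needed.

\begin{theorem}\label{thm2}
Let $\partial\Om$ be smooth. For every $\rho_0\in\cK_1$, system \eqref{mfg} has an equilibrium.
\end{theorem}

\begin{proof}
With $v=-\nabla(\phi+p)$ and $z=e^{\phi/2}$, the first equation of \eqref{mfg} becomes
\begin{equation}\label{adj}
-\partial_tz-\Delta z-v\cdot\nabla z=0,\qquad z_T=e^{\Phi/2}.
\end{equation}
This is the adjoint of $\partial_t\rho-\Delta\rho+\nabla\cdot(\rho v)=0$. Our approximation will preserve this structure.

\smallskip
\emph{Step 1: approximate solutions.} For $v\in L^2(Q)$, let $\mathcal S(v)$ be the convex set of weak solutions $z\in L^2H^1$ of \eqref{adj} with $\min e^{\Phi/2}\le z\le\max e^{\Phi/2}$. Testing with $z$ gives $\|\nabla z\|_{L^2}\le C(1+\|v\|_{L^2})$. The set $\mathcal S(v)$ is nonempty, as one sees by smoothing $v$ and using the maximum principle.

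Fix $n$, and let $\mathcal X$ be the closed convex hull in $L^1(0,T;W^{1,1})$ of all the sets $\mathcal S(v)$ with $\|v\|_{L^2}\le2n|Q|^{1/2}$. It is compact by Lemma \ref{compact} below. Given $z\in\mathcal X$, let $u$ be the projection of $-2\nabla z/z$ onto the ball of radius $n$. Let $(\rho,p)$ be given by Theorem \ref{forward}, and put $v=u-\nabla p$. By \eqref{pid}, $\mathcal S(v)\subset\mathcal X$.

If $z_k\to z$ in $\mathcal X$, then $u_k\to u$ in $L^2$. The densities $\rho_k$ are relatively compact in $L^2$ by the Aubin--Lions lemma, and the pressures are bounded in $L^2H^1$. Every limit solves the forward problem with field $u$, so it equals $(\rho,p)$ by uniqueness. The equality in \eqref{pid} then shows that $\nabla p_k\to\nabla p$ strongly in $L^2$. Hence $z\mapsto\mathcal S(v)$ has closed graph, and the Kakutani--Fan--Glicksberg theorem gives a fixed point. We denote the corresponding objects by $z_n,u_n,\rho_n,p_n,v_n$, and we set $\phi_n=2\log z_n$.

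\smallskip
\emph{Step 2: estimates and weak limits.} Let $j_n=\nabla\rho_n-\rho_nv_n$. The product rule gives
\begin{gather}
\partial_t\rho_n=\nabla\cdot j_n,\qquad\partial_t(\rho_nz_n)=\nabla\cdot(z_nj_n-\rho_n\nabla z_n),\label{cons}\\
2\iint\rho_n|\nabla z_n|^2=\int\rho_n(T)e^{\Phi}-\int\rho_0z_n(0)^2 .\label{energy}
\end{gather}
So $\iint\rho_n|u_n|^2\le C$, and $p_n$ is bounded in $L^2H^1$ by \eqref{pid}. Moreover
\begin{equation}\label{hjn}
-\partial_t\phi_n-\Delta\phi_n=F_n:=\tfrac12|\nabla\phi_n|^2+(u_n-\nabla p_n)\cdot\nabla\phi_n,
\end{equation}
and $|F_n|\le|\nabla\phi_n|^2+|\nabla p_n|^2$. Testing with $e^{2\phi_n}$ bounds $\nabla\phi_n$ in $L^2$. Therefore $v_n$, $\nabla\rho_n$ and $j_n$ are bounded in $L^2$.

Along a subsequence, $\rho_n\to\rho$ a.e., $p_n\rightharpoonup p$ in $L^2H^1$,and, by Lemma \ref{compact}, $\phi_n\to\phi$ and $\nabla\phi_n\to\nabla\phi$ a.e. Then $p(1-\rho)=0$ and $v_n\rightharpoonup v=-\nabla(\phi+p)$. The equations \eqref{cons} pass to the limit, with $z=e^{\phi/2}$ and $j=\nabla\rho-\rho v$. The function $\sigma=\rho z$ has terminal value $\rho_Te^{\Phi/2}$ and initial value $\rho_0z_*$, where $z_*$ is the weak limit of $z_n(0)$. It remains to exclude concentration in $F_n$.

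\smallskip
\emph{Step 3: strong convergence of $\nabla p_n$.} We first prove the analogue of \eqref{energy} for the limit, using only \eqref{cons}. Testing the equation for $\rho$ with $\log(\rho+\delta)$ shows that $|\nabla\rho|^2/\rho\in L^1(Q)$. Let $\theta=\rho/(\rho+\delta)$ and $z_\delta=\theta z$. The chain rule gives
\[
\frac d{dt}\int\frac{\sigma^2}{\rho+\delta}=2\int\rho\nabla z\cdot\nabla z_\delta-2\int(1-\theta)z\,\nabla z_\delta\cdot j,
\]
where $\nabla z_\delta=\theta\nabla z+\theta(1-\theta)z\nabla\rho/\rho$. Both integrands are dominated by a multiple of $|\nabla z|^2+|v|^2+|\nabla\rho|^2/\rho$, and $\theta(1-\theta)\to0$ pointwise as $\delta\to0$. Hence
\[
2\iint\rho|\nabla z|^2=\int\rho_Te^\Phi-\int\rho_0z_*^2 .
\]
Comparing with \eqref{energy} and using weak lower semicontinuity at $t=0$, we get $\limsup\iint\rho_n|\nabla z_n|^2\le\iint\rho|\nabla z|^2$. So $\sqrt{\rho_n}\nabla z_n$ converges strongly in $L^2$. Since $|u_n|\le C|\nabla z_n|$, it follows that $\rho_nu_n\to-\rho\nabla\phi$ in $L^2$. By \eqref{pid} and Lemma \ref{basic}(a),
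\[
\iint|\nabla p_n|^2=\iint\rho_nu_n\cdot\nabla p_n\longrightarrow-\iint\rho\nabla\phi\cdot\nabla p=\iint|\nabla p|^2 .
\]
Thus $\nabla p_n\to\nabla p$ in $L^2$.

\smallskip
\emph{Step 4: strong convergence of $\nabla\phi_n$.} This is now the classical argument for equations with quadratic growth \cite{BMP}, with the time regularization of \cite{Lan}. Let $\phi^k$ solve $-\partial_t\phi^k=k(\phi-\phi^k)$ with $\phi^k(T)=\Phi$. These functions are uniformly bounded and converge to $\phi$ in $L^2H^1$. Test \eqref{hjn} with $\beta(\phi_n-\phi^k)$, where $\beta(s)=\sinh4s$. Use that
\[
|F_n|\le2|\nabla(\phi_n-\phi^k)|^2+2|\nabla\phi^k|^2+|\nabla p_n|^2\qquad\text{and}\qquad\beta'-2|\beta|\ge2 .
\]
The lower limit of the time derivative term is at least $k\iint(\phi-\phi^k)\beta(\phi-\phi^k)\ge0$. Hence
\begin{align*}
2\limsup_n\iint|\nabla(\phi_n-\phi^k)|^2\le{}&\iint(2|\nabla\phi^k|^2+|\nabla p|^2)\,|\beta(\phi-\phi^k)|\\
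&+C\iint|\nabla\phi^k|\,|\nabla(\phi-\phi^k)| .
\end{align*}
The right-hand side tends to $0$ as $k\to\infty$. So $\nabla\phi_n\to\nabla\phi$ in $L^2$, and $F_n\to-\frac12|\nabla\phi|^2-\nabla p\cdot\nabla\phi$ in $L^1$. The limit of \eqref{hjn} is the first equation in \eqref{mfg}, with its terminal condition.
\end{proof}

\begin{lemma}\label{compact}
Let $f_n$ be bounded in $L^\infty(Q)\cap L^2H^1$ and solve $-\partial_tf_n-\Delta f_n=g_n$, with Neumann conditions and a common terminal value. If $g_n$ is bounded in $L^1(Q)$, then $f_n$ is relatively compact in $L^1(0,T;W^{1,1}(\Om))$.
\end{lemma}

\begin{proof}
By the Aubin--Lions--Simon lemma, a subsequence converges in $L^1(Q)$. Test the equation for $f_n-f_m$ with its truncation at level $\delta$. This gives $\iint_{\{|f_n-f_m|<\delta\}}|\nabla(f_n-f_m)|^2\le C\delta$. The complementary set has small measure for large $n$ and $m$, so the gradients form a Cauchy sequence in $L^1$.
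\end{proof}

\section{About the selection of equilibria in the first order case}\label{four}

Suppose that \eqref{H1} holds, that $\rho_0<1$ a.e., and that the constraint is active. By Theorem \ref{thm1}, the variational solution $\bar\rho$ is a limit of equilibria. It is not itself an equilibrium. Indeed, $\bar\rho<1$ a.e.\ in $Q$, so the pressure would vanish. By Lemma \ref{basic}(b), $\bar\rho$ would then minimize the cost among all bounded flows starting from $\rho_0$. But geodesics from $\rho_0$ to bounded densities are bounded, and their costs approach the unconstrained minimum, which is strictly smaller than the cost of $\bar\rho$. So the set of equilibrium densities is infinite and is not weakly closed. The uniqueness that holds for the forward equation with a monotone field \cite{DM} has no counterpart for the game, even with smooth data.

The pressures built in Section \ref{two} are Lipschitz in space before time $T$, but their gradients oscillate inside the jam. Theorem \ref{thm1}(ii) concerns trajectories along which $\nabla p$ is defined at almost every time. It says nothing about generalized trajectories that slide along the null set $\mathcal N$. Without \eqref{H2}, it also excludes trajectories that end in the null set $N$, at whose points we have not created a jam. Neither exclusion affects deviations with bounded density, which are all covered by Lemma \ref{basic}(b).

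Several questions remain open. We do not know whether vanishing diffusion selects a first order equilibrium, or whether diffusive equilibria are unique. In the first order case we have not treated running costs, or initial densities that are merely measurable.

\end{document}
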